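\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the quantitative inequality for
area-minimizing hypercones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niu proved that every area-minimizing hypercone
$\mathbf C=\partial E\subset\R^{n+1}$, whatever its singular set,
satisfies
\[
 \frac{\Per(F;B_R)-\Per(E;B_R)}{R^n}
 \geq c\left(\frac{|F\triangle E|}{R^{n+1}}\right)^2
 \qquad\text{when }F\triangle E\Subset B_R,
\]
with $c>0$ depending on the cone. We give a short proof. It also shows
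that $c$ can be taken to depend only on $n$, and that $E$ can be any
perimeter minimizer in $B_{3R}$.

We solve one smooth Dirichlet problem of prescribed mean curvature in
a ball and integrate the Jacobi identity of the graph against an
explicit test function. No minimal foliation, Harnack inequality on
minimal hypersurfaces, or regularity theory for $\partial E$ is needed.
\end{abstract}

\section{Introduction}

Modifying an area-minimizing cone inside a ball cannot lower its
perimeter. The inequality studied here says that the perimeter rises by
at least a multiple of the square of the volume that was changed.

For Lawson cones, this is due to De Philippis and Maggi \cite{DM14} and,
in six remaining cases, to Liu \cite{Liu19}. Both papers construct
explicit subcalibrations. Niu proved the inequality first for all
minimizing hypercones with smooth link \cite[Theorem~1]{Niu26a}, using
the foliation of Hardt and Simon \cite{HS85}, and then for all
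minimizing hypercones \cite[Theorem~1]{Niu26b}. The latter is the only
earlier proof of the general case that we know. It starts from Wang's
minimal foliation \cite{Wan24} and builds a tangent field on a leaf as a
singular integral. The bound on this integral requires Wang's weak
Harnack inequality, his growth estimate for Jacobi fields on singular
cones, and a blow-down argument.

Our proof uses none of these tools. It relies on basic properties of
$BV$ functions and on the textbook existence theory for quasilinear
Dirichlet problems with smooth data. The singular set never enters, and
neither does the invariance under dilations. As a result,
Theorem~\ref{thm:main} holds for every perimeter minimizer, with a
dimensional constant.

\medskip

The plan is to replace the function $u=1-2\chi_E$ by a smooth function
$v$ with values in $(-1,1)$, whose level sets are almost calibrated by a
field $X$ with divergence of order $\eps$. The Gauss--Green formula then
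bounds the perimeter deficit from below by $\frac\eps2|F\triangle E|$,
up to an error. The main part of the error is the integral of $1-v^2$
over an inner ball, minus a large multiple of its integral over a
surrounding annulus. The Jacobi identity shows that this difference is
at most $C\eps$, which is exactly what is needed.

\medskip

Several ingredients are borrowed. Controlling volume by a field of length
at most one with nonzero divergence is the method of \cite{DM14}.
Replacing a family of level sets by a steep graph is the elliptic
regularization of Evans and Spruck \cite{ES91} and Ilmanen \cite{Ilm94}.
Our equation is a regularized form of the total variation model of
Rudin, Osher and Fatemi \cite{ROF92}. The Jacobi identity for a graph is
the classical one behind the gradient estimate of \cite{BDM69}. Finally,
our test function $|x|^2$ is a scalar counterpart of the tangential
position field, whose use in this problem was suggested by Jacob
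Bernstein (see \cite{Niu26b}).

\medskip

Section~\ref{sec:main} deduces the inequality from three properties of
$v$ and $X$. Section~\ref{sec:construction} constructs them.

\section{The main theorem}\label{sec:main}

Let $n\geq1$, and let $E,F\subset\R^{n+1}$ have locally finite
perimeter. We write $|A|$ for the Lebesgue measure of a set $A$, and
\[
 D_R(F)=\Per(F;B_R)-\Per(E;B_R).
\]
We say that $E$ \emph{minimizes perimeter in $B_R$} if $D_R(F)\geq0$
whenever $F\triangle E\Subset B_R$.

\begin{theorem}\label{thm:main}
If $E$ minimizes perimeter in $B_{3R}$ and $F\triangle E\Subset B_R$,
then
\begin{equation}\label{eq:main}
 \frac{D_R(F)}{R^n}
 \geq c_n\left(\frac{|F\triangle E|}{R^{n+1}}\right)^2,
\end{equation}
where $c_n>0$ depends only on $n$. In particular, if $\partial E$ is an
area-minimizing hypercone, then \eqref{eq:main} holds for every $R>0$.
\end{theorem}

The last statement contains \cite[Theorem~1]{Niu26b}. After rescaling, we
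assume from now on that $R=1$. The letter $C$ denotes constants that
depend only on $n$. Put
\[
 B=B_2,\qquad u=1-2\chi_E,
\]
so that $u^2=1$ and $|Du|(B)=2\Per(E;B)$. On $\partial B$, the symbol $u$
means the trace from inside $B$. For traces and for the coarea and
Gauss--Green formulas in $BV$, see \cite[Chapter~3]{AFP00}.

We use the minimality of $E$ in two ways. First, comparison with
$E\cup B$ gives
\begin{equation}\label{eq:area}
 \Per(E;B)\leq\cH^n(\partial B).
\end{equation}
Second, every $v\in C^1(\overline B)$ with $|v|<1$ satisfies
\begin{equation}\label{eq:least}
 2\Per(E;B)\leq\int_B|\nabla v|\,dx+\int_{\partial B}|v-u|\,d\cH^n.
\end{equation}
To see this, let $\tilde v$ equal $v$ in $B$ and $u$ elsewhere. For
$|s|<1$, the set $\{\tilde v<s\}$ agrees with $E$ outside $B$. Minimality
and the coarea formula therefore give
$|Du|(\overline B)\leq|D\tilde v|(\overline B)$. The jumps of $\tilde v$
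and $u$ across $\partial B$ differ by at most $|v-u|$, and
\eqref{eq:least} follows.

\bigskip

Proposition~\ref{prop:pair} below provides constants $K,\eps_0>0$,
depending only on $n$, for which the following holds. Let
\[
 k=K\chi_{B\setminus B_1}.
\]
For each $0<\eps\leq\eps_0$ there are a function $v\in C^1(\overline B)$
and a field $X\in C^1(\overline B;\R^{n+1})$ with
\begin{gather}
 |v|<1,\qquad |X|\leq1,\qquad
 X\cdot\nabla v\geq|\nabla v|-\eps^2,\label{eq:P1}\\
 \int_{\partial B}|v-u|\,d\cH^n\leq\eps^2,\qquad
 \int_B\bigl|\diver X-\eps(v-ku)\bigr|\,dx\leq\eps^2,\label{eq:P2}\\
 \int_B(1-k)(1-v^2)\,dx\leq C\eps.\label{eq:P3}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm:main} from
\eqref{eq:P1}--\eqref{eq:P3}]
Let $\zeta=1-\chi_E-\chi_F$. This function vanishes on $F\triangle E$,
equals $u$ elsewhere, and has $|D\zeta|(B)\leq\Per(E;B)+\Per(F;B)$.
The Gauss--Green formula and \eqref{eq:P1} give
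\[
 \int_B(v-\zeta)\diver X\,dx
 \leq|D\zeta|(B)-\int_B|\nabla v|\,dx+\eps^2|B|
 +\int_{\partial B}|v-u|\,d\cH^n.
\]
By \eqref{eq:least} and the first bound in \eqref{eq:P2}, the right side
is at most $D_1(F)+C\eps^2$. Since $|v-\zeta|\leq2$, the second bound in
\eqref{eq:P2} yields
\begin{equation}\label{eq:tested}
 \eps\int_B(v-\zeta)(v-ku)\,dx\leq D_1(F)+C\eps^2.
\end{equation}
On $F\triangle E$ we have $\zeta=k=0$, and elsewhere $\zeta=u=\pm1$.
Expanding the products, we find
\[
 (v-\zeta)(v-ku)+\tfrac12(1-k)(1-v^2)=
 \begin{cases}
  \tfrac12(1+v^2)&\text{on }F\triangle E,\\[2pt]
  \tfrac12(1+k)(v-u)^2&\text{on }B\setminus(F\triangle E).
 \end{cases}
\]
This is at least $\frac12\chi_{F\triangle E}$. So adding $\eps/2$ times
\eqref{eq:P3} to \eqref{eq:tested} gives
\[
 \frac\eps2\,|F\triangle E|\leq D_1(F)+C_0\eps^2
 \qquad(0<\eps\leq\eps_0),
\]
with $C_0=C_0(n)$. Enlarge $C_0$ so that $|B_1|\leq4C_0\eps_0$. If
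$|F\triangle E|=0$, there is nothing to prove. Otherwise the choice
$\eps=|F\triangle E|/(4C_0)$ is allowed, and it gives \eqref{eq:main}
with $c_n=1/(16C_0)$.
\end{proof}

\section{Construction of the function \texorpdfstring{$v$}{v} and the
field \texorpdfstring{$X$}{X}}\label{sec:construction}

It remains to prove the following statement.

\begin{proposition}\label{prop:pair}
There are $K,\eps_0,C>0$, depending only on $n$, such that for every $E$
minimizing perimeter in $B_3$ and every $0<\eps\leq\eps_0$, some
$v\in C^1(\overline B)$ and $X\in C^1(\overline B;\R^{n+1})$ satisfy
\eqref{eq:P1}--\eqref{eq:P3}.
\end{proposition}

\subsection{The construction from a graph}\label{sec:graph}

Both $v$ and $X$ will come from the graph of a single function. For any
$w\in C^\infty(B)$, write
\[
 W=\sqrt{1+|\nabla w|^2},\qquad X=\frac{\nabla w}{W},\qquad
 P=I-X\otimes X,\qquad H=H[w]=\diver X.
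\]
The symmetric matrix $P$ has eigenvalues $1,\dots,1,W^{-2}$. It is thus
positive definite, with $n\leq\tr P\leq n+1$. Differentiating $X$ gives
$DX=W^{-1}PD^2w$, and hence
\begin{equation}\label{eq:basic}
 H=W^{-1}\tr(PD^2w),\qquad \nabla_XX:=(DX)X=P\nabla\log W.
\end{equation}
Also $\tr\bigl((DX)^2\bigr)=W^{-2}|P^{1/2}(D^2w)P^{1/2}|^2\geq0$, so
\begin{equation}\label{eq:jacobi}
 \diver(\nabla_XX)=\tr\bigl((DX)^2\bigr)+X\cdot\nabla H
 \geq X\cdot\nabla H.
\end{equation}
This is the Jacobi identity for $1/W$, the vertical component of the
normal to the graph. To integrate it, define
\[
 L\varphi:=\tr(PD^2\varphi)-HX\cdot\nabla\varphi
 =\diver(P\nabla\varphi)+\nabla_XX\cdot\nabla\varphi.
\]
(This is the Laplace--Beltrami operator of the graph.) Integrating the
second expression by parts and using \eqref{eq:jacobi}, we get
\begin{equation}\label{eq:weak}
 \int_BL\varphi\,dx\leq-\int_B\varphi\,X\cdot\nabla H\,dx
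 \qquad\text{for }0\leq\varphi\in C_c^\infty(B).
\end{equation}

\paragraph{Choice of the constants.}
Fix a nonnegative $g\in C_c^\infty(B)$ that equals $|x|^2/(2n)$ on $B_1$.
With $\|\cdot\|$ the operator norm, set
\[
 K=1+(n+1)\sup\|D^2g\|,\qquad \eps_0=\frac1{4(1+K)}.
\]
Since $n\leq\tr P\leq n+1$, we have, whatever $w$ is,
\begin{equation}\label{eq:g}
 \tr(PD^2g)\geq1-k\qquad\text{in }B.
\end{equation}

\paragraph{Choice of the graph.}
Let $0<\eps\leq\eps_0$. By \eqref{eq:area}, the function $ku$ has total
variation at most $C$ in $\R^{n+1}$. Mollifying it at a small scale gives
a smooth function $f$ with
\begin{equation}\label{eq:f}
 |f|\leq K,\qquad \int_B|\nabla f|\,dx\leq C,\qquad
 \int_B|f-ku|\,dx\leq\eps.
\end{equation}
The trace of $u$ is a limit in $L^1(\partial B)$ of smooth functions with
values in $(-1,1)$. So there is $w_0\in C^\infty(\overline B)$ with
\begin{equation}\label{eq:w0}
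 \int_{\partial B}|\tanh(\eps^2w_0)-u|\,d\cH^n\leq\eps^2.
\end{equation}
By Lemma~\ref{lem:existence} below, the problem
\begin{equation}\label{eq:dirichlet}
 H[w]=\eps\bigl(\tanh(\eps^2w)-f\bigr)\quad\text{in }B,\qquad
 w=w_0\quad\text{on }\partial B
\end{equation}
has a solution $w\in C^2(\overline B)\cap C^\infty(B)$. Only its
existence matters: no bound on $w$ or its derivatives enters our
constants. We take
\[
 v=\tanh(\eps^2w),\qquad X=\nabla w/W.
\]

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
We have $\nabla v=\eps^2(1-v^2)\nabla w$ and
$X\cdot\nabla w=W-W^{-1}\geq|\nabla w|-1$. This gives \eqref{eq:P1}, and
also $X\cdot\nabla v\geq0$. The equation reads $H=\diver X=\eps(v-f)$, so
\eqref{eq:P2} follows from \eqref{eq:f} and \eqref{eq:w0}. The equation
also shows that
\begin{equation}\label{eq:H}
 |H|\leq(1+K)\eps,\qquad X\cdot\nabla H\geq-\eps|\nabla f|.
\end{equation}

For \eqref{eq:P3}, we use the test function $\varphi=g(1-v^2)$. Write
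$1-v^2=\beta(w)$, where $\beta(s)=1-\tanh^2(\eps^2s)$ satisfies
$|\beta'|,|\beta''|\leq2\eps^2$. By the product and chain rules,
\[
 L\varphi=\beta(w)\,Lg
 +\beta'(w)\bigl(2P\nabla w\cdot\nabla g+g\,Lw\bigr)
 +\beta''(w)\,g\,P\nabla w\cdot\nabla w.
\]
The definition of $P$ and \eqref{eq:basic} give
\[
 P\nabla w=\frac XW,\qquad P\nabla w\cdot\nabla w=|X|^2,\qquad
 Lw=HW-H\frac{|\nabla w|^2}{W}=\frac HW.
\]
All three have size at most $1$, however steep the graph is. Thus the
terms containing $\beta'$ and $\beta''$ have size at most $C\eps^2$.
Moreover, $Lg\geq1-k-C\eps$ by \eqref{eq:g} and \eqref{eq:H}. Therefore
\[
 L\varphi\geq(1-k)(1-v^2)-C\eps\qquad\text{in }B.
\]
On the other hand, \eqref{eq:weak}, \eqref{eq:H} and \eqref{eq:f} give
\[
 \int_BL\varphi\,dx\leq\eps\int_Bg\,|\nabla f|\,dx\leq C\eps.
\]
The last two inequalities prove \eqref{eq:P3}.
\end{proof}

\subsection{The Dirichlet problem}\label{sec:dirichlet}

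Existence results for problems like \eqref{eq:dirichlet} are classical;
see Serrin \cite{Ser69}. For completeness, we include the standard
argument. It uses the following case of the Leray--Schauder existence
theorem \cite[Theorem~13.8]{GT01}.

\begin{quote}
Let $a^{ij}(p)$ be a smooth positive definite symmetric matrix for
$p\in\R^{n+1}$. Let $h\in C^\infty(\overline B\times\R)$,
$w_0\in C^\infty(\overline B)$ and $0<\alpha<1$. Suppose that the
$C^{2,\alpha}(\overline B)$ solutions of
\[
 a^{ij}(\nabla w)\,\partial_{ij}w=t\,h(x,w)\ \text{ in }B,\qquad
 w=tw_0\ \text{ on }\partial B
\]
are bounded in $C^1(\overline B)$, uniformly for $0\leq t\leq1$. Then the
problem with $t=1$ has a solution in $C^{2,\alpha}(\overline B)$.
\end{quote}
All such solutions are smooth in $B$, by interior Schauder regularity.

\begin{lemma}\label{lem:existence}
If $f,w_0\in C^\infty(\overline B)$, $\eps>0$ and
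$\eps(1+\sup|f|)\leq1/4$, then \eqref{eq:dirichlet} has a solution
$w\in C^2(\overline B)\cap C^\infty(B)$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, the equation has the form above. So let
$0\leq t\leq1$, and let $w\in C^{2,\alpha}(\overline B)$ satisfy
\[
 H[w]=t\eps\bigl(\tanh(\eps^2w)-f\bigr)\ \text{ in }B,\qquad
 w=tw_0\ \text{ on }\partial B.
\]
Then $|H[w]|\leq1/4$. If $t=0$, the maximum principle gives $w=0$, so we
assume $t>0$.

Let $A=\sup(|\nabla w_0|+\|D^2w_0\|)$ and $\Lambda=4A+1$. Consider the
barrier $b=tw_0+\frac\Lambda2(4-|x|^2)$. It satisfies
$D^2b\leq-(\Lambda-A)I$ and $|\nabla b|\leq A+2\Lambda$, so
\eqref{eq:basic} gives
\[
 H[b]\leq-\frac{n(\Lambda-A)}{1+A+2\Lambda}=-\frac n3<H[w].
\]
At an interior maximum of $w-b$ we would have $\nabla w=\nabla b$ and
$D^2w\leq D^2b$, hence $H[w]\leq H[b]$. The maximum is therefore attained
on $\partial B$, and $w\leq b$. The same argument applies to $-w$, so
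\[
 |w-tw_0|\leq\tfrac\Lambda2(4-|x|^2)\qquad\text{in }\overline B.
\]
This bounds $|w|$ in $\overline B$ and $|\nabla w|$ on $\partial B$.

Suppose finally that $|\nabla w|$ attains a positive maximum at an
interior point. There $\nabla\log W=0$ and $D^2\log W\leq0$, so
$\diver(P\nabla\log W)\leq0$. By \eqref{eq:basic} and \eqref{eq:jacobi},
at this point
\[
 0\geq X\cdot\nabla H
 \geq t\eps|X|\left(\frac{\eps^2|\nabla w|}{\cosh^2(\eps^2w)}
 -|\nabla f|\right).
\]
Hence $|\nabla w|\leq\eps^{-2}\cosh^2(\eps^2w)\,|\nabla f|$ there. Since
$|w|$ is already bounded, we have a $C^1(\overline B)$ bound independent
of $t$ and $w$, and the existence theorem applies.
\end{proof}

This completes the proofs of Proposition~\ref{prop:pair} and
Theorem~\ref{thm:main}.

\section*{Disclosure of AI use}

The proof and the text were produced by an AI model. The inequality for
general minimizing hypercones is Niu's theorem, and the borrowed
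techniques are credited in the introduction.

\end{document}
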